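\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\mathbf M}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\wh}{\widehat}
\newcommand{\HR}{H^1_{\mathrm R}}
\newcommand{\HRk}{H^1_{\mathrm R,k}}
\newcommand{\HP}{H^1_{\mathrm P}}
\newcommand{\HH}{H^1_{\mathrm H}}
\newcommand{\MP}{M_{\mathrm P}}
\newcommand{\MH}{M_{\mathrm H}}

\title[Riesz and maximal Hardy spaces with drift]{Riesz and Maximal Hardy Spaces for the Laplacian with Drift}
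\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B30; Secondary 42B20, 42B25, 46B03}
\keywords{Laplacian with drift, Hardy space, Riesz transforms, maximal functions, atomic decomposition}

\begin{document}
\begin{abstract}
Bui and Ly proved that the first-order Riesz transforms of the Laplacian with drift map an atomic Hardy space $H^1$ into $L^1$. We find the largest space with this property, for Riesz transforms up to any given order. It is generated by atoms together with the translates of one function. We also find the sharp cancellation required by each Riesz transform, and show that for $n\ge2$ no family of linear operators into $L^1$ characterizes $H^1$. Finally, we obtain atomic decompositions of the Hardy spaces defined by the Poisson and heat maximal functions, and determine all inclusions among these four spaces.
\end{abstract}
\maketitle
\tableofcontents

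\section{Introduction}

A constant drift changes the large-scale behaviour of the Laplacian while leaving its local behaviour intact. For $v\in\R^n\setminus\{0\}$, the operator $\cL_v=-\Delta-2v\cdot\nabla$ is self-adjoint with respect to the non-doubling measure $d\mu_v=e^{2\langle v,x\rangle}dx$. After a rotation and a dilation we may take
\[
\cL=-\Delta-2\partial_1,\qquad d\mu(x)=e^{2x_1}\,dx .
\]
The Riesz transforms are
\[
R_j=\partial_j\cL^{-1/2},\qquad R^\alpha=\partial^\alpha\cL^{-|\alpha|/2},\qquad R_D=D\cL^{-k/2},
\]
where $D=\sum_{|\alpha|=k}d_\alpha\partial^\alpha\ne0$ has constant coefficients and $k\ge1$. We write $q(D)$ for the highest power of $\partial_1$ in $D$.

These operators are bounded on $L^p(\mu)$, $1<p<\infty$, by Lohou\'e and Mustapha~\cite{LM}. Li, Sj\"ogren and Wu~\cite{LSW} proved the weak type $(1,1)$ of $R_j$, and Mukherjee~\cite{Mu} obtained a dimension-free bound. Li and Sj\"ogren~\cite{LS} showed that $R_D$ is of weak type $(1,1)$ exactly when $q(D)\le2$. Recently, Bui and Ly~\cite{BL} introduced a Hardy space $H^1(\mu)$ whose atoms are supported in balls of radius at most $1$ and annihilate $1,x_2,\dots,x_n$. They proved
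\begin{equation}\label{eq:BL}
\|R_jf\|_{L^1(\mu)}+\|R_j^*f\|_{L^1(\mu)}\lesssim\|f\|_{H^1(\mu)}.
\end{equation}
They also showed that this estimate has no converse: if $\varphi\in C_c^\infty$ has nonzero integral, then $\cL^{1/2}\varphi$ and its Riesz transforms are integrable, but $\cL^{1/2}\varphi\notin H^1(\mu)$.

For the Euclidean Laplacian, Riesz transforms and the heat and Poisson maximal functions define the same Hardy space~\cite{FS}. This may fail under exponential growth. On manifolds with bounded geometry and spectral gap, Martini, Meda, Vallarino and Veronelli~\cite{MMV,MMVV} identified the Riesz--Hardy space with an isomorphic image of Goldberg's local Hardy space, following work of Celotto and Meda~\cite{CM} on graphs. They showed that it need not have an atomic decomposition. For the maximal spaces they obtained inclusions and, on Damek--Ricci spaces, noninclusions. See also~\cite{Sa} for trees with flow measures. The results of \cite{MMV,MMVV} concern the Riemannian measure and do not cover $\mu$.

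Our aim is to replace \eqref{eq:BL} by a two-sided estimate, and then to describe each of the Hardy spaces of Fefferman and Stein for $\cL$. Set
\[
\HRk(\mu)=\{f\in L^1(\mu):R^\alpha f\in L^1(\mu)\text{ for }|\alpha|\le k\},\qquad \HR(\mu)=H^1_{\mathrm R,1}(\mu).
\]
We prove that
\begin{equation}\label{eq:intro}
\|f\|_{L^1(\mu)}+\sum_{j=1}^n\|R_jf\|_{L^1(\mu)}\simeq\inf\Big\{\sum_i|c_i|:f=\sum_ic_ia_i\Big\},
\end{equation}
where each $a_i$ is an atom of $H^1(\mu)$ or a normalized translate of $\cL^{1/2}\varphi$, for one fixed $\varphi$. Thus the example of Bui and Ly is the only obstruction to a converse of \eqref{eq:BL}. The same holds for every order $k$; see Theorem~\ref{thm:domain}. The closure of $H^1(\mu)$ in $\HR(\mu)$ is a hyperplane containing all compactly supported elements, so no decomposition into compactly supported atoms exists; see Theorem~\ref{thm:closure}. For $n\ge2$, Theorem~\ref{thm:sharp} gives the exact cancellation needed by each $R_D$. In particular, $R_D$ maps $H^1(\mu)$ into $L^1(\mu)$ if and only if $q(D)\le1$.

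One may hope that other singular integrals characterize $H^1(\mu)$. This is true for $n=1$. For $n\ge2$ we show that $H^1(\mu)$ is not isomorphic to a subspace of any $L^1$ space, which excludes all such characterizations; see Theorem~\ref{thm:embed}.

We then turn to the spaces $\HP(\mu)$ and $\HH(\mu)$ of all $f\in L^1(\mu)$ for which, respectively,
\[
\MP f=\sup_{t>0}|e^{-t\sqrt{\cL}}f|\qquad\text{or}\qquad \MH f=\sup_{t>0}|e^{-t\cL}f|
\]
belongs to $L^1(\mu)$. Both have atomic decompositions; see Theorem~\ref{thm:max}. Large atoms are supported in boxes of length about $r^2$ along the drift and width $r$ across it. A Poisson atom needs only mean zero. A heat atom has vanishing moments on each of the cubes of side $r$ that make up its box. All adjoint Riesz transforms, and $R_2,\dots,R_n$, are bounded on $\HP(\mu)$ itself. Moreover,
\begin{equation}\label{eq:chain}
H^1(\mu)\subsetneq\HR(\mu)\subsetneq\HP(\mu),\qquad \HH(\mu)\subsetneq\HP(\mu),
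\end{equation}
and there are no other inclusions among these spaces. See Theorems~\ref{thm:onP} and~\ref{thm:compare}.

Several ideas come from earlier work. For $k=1$, condition (iii) of Theorem~\ref{thm:domain} is the analogue of the description in \cite{MMV,MMVV}. The failure of density in Theorem~\ref{thm:closure} has a counterpart in~\cite{MMV}. Theorem~\ref{thm:embed} adapts Kislyakov's use of Sobolev embeddings, as in \cite{NS,KMS}. In Section~\ref{sec:max} we use the maximal function technique of Str\"omberg and Torchinsky~\cite{ST} and the level-set construction of Calder\'on~\cite{Ca} (see also \cite{DKKP}). The additional point for the heat semigroup is that averaging in time spreads the heat kernel over a parabolic box.

Section~\ref{sec:spaces} collects the multiplier estimates and defines the atomic spaces. Section~\ref{sec:Riesz} treats the Riesz transforms, Section~\ref{sec:max} the maximal functions, and Section~\ref{sec:general} a general drift. The notation $A\lesssim B$ and $A\simeq B$ has its usual meaning, and $\|\cdot\|_p$ always refers to Lebesgue measure.

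\section{Atomic Hardy spaces and Fourier multipliers}\label{sec:spaces}

\subsection{Densities and symbols}
Write $x=(x_1,x')$ and $\wh F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx$. The \emph{density} of $f$ is $F=e^{2x_1}f$, so that $\|f\|_{L^1(\mu)}=\|F\|_1$. In proofs we work with densities, and use the same name for a space or operator and its counterpart on densities. Then $\partial_j$, $\partial_j^*$ and $\cL$ become the Fourier multipliers
\[
i\xi_j-2\delta_{1j},\qquad -i\xi_j,\qquad \lambda(\xi)=|\xi|^2+2i\xi_1 .
\]
In formulas involving densities, however, $\partial_j$ denotes the ordinary derivative. The heat semigroup becomes convolution with
\[
Q_t(x)=(4\pi t)^{-n/2}e^{-|x-2te_1|^2/(4t)},\qquad \wh Q_t=e^{-t\lambda}.
\]

Let $\Op(m)$ be the operator with multiplier $m$. Let $\bM$ be the algebra of Fourier transforms of finite measures, with the total variation norm; we ignore the value of a multiplier at $0$. Let $S^d$ be the class of smooth $m$ with $|\partial^\gamma m|\lesssim_\gamma(1+|\xi|)^{d-|\gamma|}$. Recall that $S^{-1}\subset\bM$. Throughout, $\chi\in C_c^\infty$ equals $1$ near the origin, and powers are principal powers.

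Put $\cU=\cL(1+\cL)^{-1}$ and $\omega=\lambda^{1/2}(1+\lambda)^{-1/2}$. Since $(1+\lambda)^{-1}$ is the Fourier transform of a probability measure, the binomial series gives
\begin{equation}\label{eq:omega}
\omega^k=\bigl(1-(1+\lambda)^{-1}\bigr)^{k/2}\in\bM,\qquad k\ge0.
\end{equation}
This is the multiplier of $\cU^{k/2}$. For $f,g\in L^1(\mu)$ with densities $F,G$, we write $R^\alpha f=g$ if
\begin{equation}\label{eq:defR}
\wh G=p_\alpha\lambda^{-|\alpha|/2}\wh F\quad\text{on }\R^n\setminus\{0\},\qquad p_\alpha(\xi)=(i\xi_1-2)^{\alpha_1}(i\xi')^{\alpha'}.
\end{equation}
We treat $R_D$ similarly, and $(R^\alpha)^*$ with $(-i\xi)^\alpha$ in place of $p_\alpha$.

\begin{remark}
This agrees with the usual definitions. If $|\alpha|=1$, the multiplier is locally integrable, and the right side of \eqref{eq:defR} corresponds to the distribution $\partial^\alpha\cL^{-1/2}f$. Now let $|\alpha|=k$ and $f\in L^1(\mu)\cap L^2(\mu)$, and let $g_0$ be the $L^2$ Riesz transform of $f$. If $g_0\in L^1(\mu)$, the identity $\cU^{k/2}g_0=\partial^\alpha(1+\cL)^{-k/2}f$ gives \eqref{eq:defR}. Conversely, if \eqref{eq:defR} holds, the density of $\partial^\alpha(\varepsilon+\cL)^{-k/2}f$ has Fourier transform $\lambda^{k/2}(\varepsilon+\lambda)^{-k/2}\wh G$. Letting $\varepsilon\to0$ gives $g_0=g$.
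\end{remark}

The natural dilations for $\lambda$ are
\[
A_r=\operatorname{diag}(\max(r,r^2),r,\dots,r),\qquad r>0.
\]
Indeed,
\begin{equation}\label{eq:lambdar}
\lambda_r(\xi):=r^2\lambda(A_r^{-1}\xi)=\min(1,r^{-2})\xi_1^2+|\xi'|^2+2i\min(1,r)\xi_1 .
\end{equation}
These polynomials have bounded coefficients and nonnegative real part, and $|\lambda_r(\xi)|\gtrsim\min(|\xi|,|\xi|^2)$ uniformly in $r$. Set
\[
\zeta_j(\xi)=\chi(A_{2^j}\xi)-\chi(A_{2^{j+1}}\xi),\qquad j\in\Z .
\]
Away from $0$ we have $\sum_{j\in\Z}\zeta_j=1$ and $\sum_{j\ge0}\zeta_j=\chi$. Each $\zeta_j\circ A_{2^j}^{-1}$ is one of two fixed functions in $C_c^\infty(\R^n\setminus\{0\})$. For a multi-index $\beta$, put $[\beta]=2\beta_1+\beta_2+\dots+\beta_n$.

\begin{lemma}\label{lem:low}
If $[\beta]>k\ge0$, then $\chi\xi^\beta\lambda^{-k/2}\in\bM$.
\end{lemma}

\begin{proof}
For $j\ge0$, composition with $A_{2^j}^{-1}$ turns $\zeta_j\xi^\beta\lambda^{-k/2}$ into $2^{-j([\beta]-k)}(\zeta_j\circ A_{2^j}^{-1})\xi^\beta\lambda_{2^j}^{-k/2}$. The norm of $\bM$ is invariant under this change of variables. By \eqref{eq:lambdar} it is $O(2^{-j})$, and we sum over $j$.
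\end{proof}

\subsection{Atomic Hardy spaces}
We use the following facts about Goldberg's local Hardy space $h^1$ on $\R^n$. See~\cite{Go}, and \cite[Chapter III]{St93} for atoms with higher moments. Each characterization includes equivalence of norms.
\begin{enumerate}[label=(G\arabic*)]
\item Fix $N\ge0$ and $r_0>0$. Then $G\in h^1$ if and only if $G=\sum c_ia_i$ with $\sum|c_i|<\infty$, where $a_i$ is supported in a ball $B_i$ of radius $r_i\le r_0$, $|a_i|\le|B_i|^{-1}$, and $a_i$ annihilates polynomials of degree at most $N$ whenever $r_i<r_0$.
\item Multipliers in $S^0$ are bounded on $h^1$.
\item $G\in h^1$ if and only if $G$ and $\Op((1-\chi)i\xi_j/|\xi|)G$, $1\le j\le n$, are in $L^1$.
\end{enumerate}
By (G3), multipliers in $\bM$ are bounded on $h^1$, and Schwartz functions belong to $h^1$. Also, if $\wh G\in\bM$ is supported in a fixed compact set, then $\|G\|_{h^1}\lesssim\|\wh G\|_{\bM}$. Let $h^1(\mu)$ be the space of functions with density in $h^1$.

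\begin{definition}
For $k\ge0$, let $\cP_k=\operatorname{span}\{x^\beta:[\beta]\le k\}$. A \emph{$\cP_k$-atom} is a function $a$ supported in a ball $B$ of radius at most $1$, with $|a|\le\mu(B)^{-1}$ and $\int ap\,d\mu=0$ for $p\in\cP_k$. The space $H^1_k(\mu)$ consists of the sums $\sum c_ia_i$ of $\cP_k$-atoms with $\sum|c_i|<\infty$, normed by $\inf\sum|c_i|$.
\end{definition}

Since $\cP_1=\operatorname{span}\{1,x_2,\dots,x_n\}$, the space $H^1_1(\mu)$ is the Banach space $H^1(\mu)$ of~\cite{BL}. We have $\mu(B)\simeq e^{2x_1}|B|$ for $x\in B$. So, up to constants, the densities of $\cP_k$-atoms satisfy the same conditions with Lebesgue measure in place of $\mu$. In particular $H^1_k\subset h^1$. Since $\cP_k$ is translation invariant, so is the norm of $H^1_k$ on densities.

\begin{lemma}\label{lem:taylor}
If $F\in H^1_k$, then
\[
\wh F=\sum_{[\beta]>k,\ |\beta|\le k+1}\xi^\beta m_\beta,\qquad \|m_\beta\|_{\bM}\lesssim\|F\|_{H^1_k}.
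\]
\end{lemma}

\begin{proof}
It suffices to consider an atom $a$ centred at $0$. Integrate against $a(y)\,dy$ the identity
\[
e^{-iy\cdot\xi}=\sum_{|\beta|\le k}\frac{(-iy)^\beta\xi^\beta}{\beta!}+(k+1)\sum_{|\beta|=k+1}\frac{(-iy)^\beta\xi^\beta}{\beta!}\int_0^1(1-t)^ke^{-ity\cdot\xi}\,dt .
\]
The terms with $[\beta]\le k$ vanish. In the others, the coefficient of $\xi^\beta$ has norm $\lesssim\|a\|_1$ in $\bM$.
\end{proof}

\begin{lemma}\label{lem:high}
If $F\in h^1$ and $\wh F$ vanishes in a neighbourhood of $0$, then $\|F\|_{H^1_k}\le C\|F\|_{h^1}$, where $C$ depends on $k$, $n$ and the neighbourhood.
\end{lemma}

\begin{proof}
Take $0\le\phi_0\in C_c^\infty(B(0,\frac1{2k+2}))$ with integral $1$, and define $\phi\in C_c^\infty(B(0,\frac12))$ by $1-\wh\phi=(1-\wh\phi_0)^{k+1}$. Then $1-\wh\phi$ vanishes only at $0$, where it is $O(|\xi|^{k+1})$. Choose $\chi$ supported where $\wh F=0$. By (G2), $G=\Op((1-\chi)(1-\wh\phi)^{-1})F\in h^1$, and $F=G-\phi*G$.

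Decompose $G$ by (G1), with $N=k$ and $r_0=\frac12$. If $r_i=\frac12$, then $a_i-\phi*a_i$ is a bounded multiple of a $\cP_k$-atom. If $r_i<\frac12$, this is true of $a_i$ and $\phi*a_i$ separately.
\end{proof}

\section{Riesz transforms on Hardy spaces}\label{sec:Riesz}

From now on, fix $0\le\varphi\in C_c^\infty(B(0,\frac12))$ with $\int\varphi\,d\mu=1$, and let $\Phi$ be its density.

\subsection{The largest domain}
For $k\ge1$ and $y\in\R^n$, put
\[
b_y(x)=e^{-2y_1}(\cL^{k/2}\varphi)(x-y).
\]
The densities of the $b_y$ are the translates of $\Op(\lambda^{k/2})\Phi$.

\begin{theorem}\label{thm:domain}
Let $k\ge1$ and $f\in L^1(\mu)$. The following are equivalent:
\begin{enumerate}[label=\rm(\roman*)]
\item $R^\alpha f\in L^1(\mu)$ for all $|\alpha|\le k$;
\item $R_1f,\dots,R_nf$ and $R^{ke_1}f$ belong to $L^1(\mu)$;
\item $f=\cU^{k/2}g$ for some $g\in h^1(\mu)$;
\item $f=\sum c_ia_i$ with $\sum|c_i|<\infty$, where each $a_i$ is a $\cP_k$-atom or one of the $b_y$.
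\end{enumerate}
The four corresponding norms are equivalent. Moreover, for $|\alpha|\le k$, the operators $R^\alpha$ and $(R^\alpha)^*$ are bounded from $\HRk(\mu)$ to $h^1(\mu)$.
\end{theorem}

\begin{proof}
Let $X$ be the Banach space of all $F=\Op(\omega^k)G$ with $G\in h^1$, normed by $\|F\|_X=\|G\|_{h^1}$. For any choice of $\chi$, a function $F$ is in $X$ exactly when the right side of
\begin{equation}\label{eq:X}
\|F\|_X\simeq\|F\|_{h^1}+\|\chi\lambda^{-k/2}\wh F\|_{\bM}
\end{equation}
is finite, and the equivalence holds. One direction follows from \eqref{eq:omega} and $\chi\lambda^{-k/2}\wh F=\chi(1+\lambda)^{-k/2}\wh G$. For the other, write
\[
\omega^{-k}\wh F=(1-\chi)\omega^{-k}\wh F+(1+\lambda)^{k/2}\chi\lambda^{-k/2}\wh F .
\]
Here $(1-\chi)\omega^{-k}\in S^0$, and the last term is a compactly supported element of $\bM$.

The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Let $\sigma_j=(i\xi_j-2\delta_{1j})\lambda^{-1/2}$ be the multiplier of $R_j$. Then
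\[
(1-\chi)\frac{i\xi_j}{|\xi|}=(1-\chi)\Big(1+\frac{2i\xi_1}{|\xi|^2}\Big)^{1/2}\sigma_j+2\delta_{1j}\frac{1-\chi}{|\xi|}.
\]
The factor in front of $\sigma_j$ differs from $1$ by an element of $S^{-1}$, and the last term is in $S^{-1}$. Hence $F\in h^1$ by (G3). Also
\[
\chi\lambda^{-k/2}\wh F=\chi\,(i\xi_1-2)^{-k}\,\sigma_1^k\wh F\in\bM .
\]
Now apply \eqref{eq:X}.

(iii)$\Rightarrow$(i). For $|\alpha|\le k$,
\[
p_\alpha\lambda^{-|\alpha|/2}\omega^k=p_\alpha(1+\lambda)^{-|\alpha|/2}\cdot\omega^{k-|\alpha|}.
\]
The first factor is in $S^0$ and the second in $\bM$, so $R^\alpha:X\to h^1$ is bounded. The same argument applies to $(R^\alpha)^*$.

(iv)$\Rightarrow$(iii). By Lemmas~\ref{lem:low} and~\ref{lem:taylor} and \eqref{eq:X}, $\cP_k$-atoms are uniformly bounded in $X$. The density $B_y$ of $b_y$ is the image under $\Op(\omega^k)$ of a translate of the Schwartz function $\Op((1+\lambda)^{k/2})\Phi$. Thus $y\mapsto B_y$ is bounded and continuous with values in $X$.

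(iii)$\Rightarrow$(iv). Choose $\chi$ supported where $\wh\Phi\ne0$, and define $w$ by $\wh w=\chi\lambda^{-k/2}\wh F/\wh\Phi$. By \eqref{eq:X}, $\|w\|_1\lesssim\|F\|_X$, and
\[
F=\Op(1-\chi)F+\int w(y)B_y\,dy .
\]
By Lemma~\ref{lem:high}, the first term has norm $\lesssim\|F\|_X$ in $H^1_k$. The second is a Bochner integral in $X$. It can therefore be approximated within $\frac12\|F\|_X$ by a finite sum $\sum c_iB_{y_i}$ with $\sum|c_i|\le\|w\|_1$. Apply the same argument to the error and iterate. This gives (iv), with $\sum|c_i|\lesssim\|F\|_X$.
\end{proof}

For $k=1$, this proves \eqref{eq:intro} and contains \eqref{eq:BL}. For even $k$ the functions $b_y$ have compact support, so $\HRk(\mu)$ is an atomic space in the usual sense. The situation for odd $k$ is different.

\begin{theorem}\label{thm:closure}
For $f=\cU^{k/2}g\in\HRk(\mu)$, put $\ell(f)=\int g\,d\mu$. The closure of $H^1_k(\mu)$ in $\HRk(\mu)$ is the hyperplane $\ker\ell$. If $k$ is odd, then $\ker\ell$ contains every compactly supported element of $\HRk(\mu)$.
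\end{theorem}

\begin{proof}
The functional $\ell$ is bounded, $\ell(b_0)=1$, and $\ell(f)=\lim_{\xi\to0}\lambda^{-k/2}\wh F$. Since $|\xi^\beta|\le|\lambda|^{[\beta]/2}$, Lemma~\ref{lem:taylor} shows that $\ell$ vanishes on $H^1_k$.

Conversely, let $\wh G(0)=0$ and put $\wh G_\varepsilon=\chi(\xi/\varepsilon)\wh G$. As $\varepsilon\to0$, $G_\varepsilon\to0$ in $L^1$, and hence in $h^1$. By Lemma~\ref{lem:high}, $\Op(\omega^k)(G-G_\varepsilon)\in H^1_k$, and these functions tend to $F$.

Finally, if $F$ has compact support, then $t\mapsto\wh F(te_1)$ is entire. If also $\ell(f)\ne0$, then $|\wh F(te_1)|\simeq|t|^{k/2}$ as $t\to0$, so $k$ is even.
\end{proof}

\subsection{Sharp cancellation}

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $m\ge0$. If $q(D)\le m$, then $R_D$ is bounded from $H^1_m(\mu)$ to $h^1(\mu)$. If $q(D)>m$, there is a smooth $\cP_m$-atom $a$ with $R_Da\notin L^1(\mu)$.
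\end{theorem}

\begin{proof}
Let $D$ have order $k$, and put $q=q(D)$. The multiplier of $R_D$ is $\sigma=\lambda^{-k/2}\sum d_\alpha p_\alpha$. Every monomial $\xi^\gamma$ in $\sum d_\alpha p_\alpha$ has $[\gamma]\ge k-q$. Those with $[\gamma]=k-q$ add up to
\[
P(\xi')=(-2)^q\sum_{\alpha_1=q}d_\alpha(i\xi')^{\alpha'}\not\equiv0 .
\]
If $q\le m$ and $F\in H^1_m$, Lemmas~\ref{lem:low} and~\ref{lem:taylor} give $\chi\sigma\wh F\in\bM$, because $m+1+k-q>k$. Since $(1-\chi)\sigma\in S^0$, the first assertion follows.

For the second, note that $\partial_2^{m+1}\Phi$ is a multiple of the density of a $\cP_m$-atom. If its Riesz transform is integrable, then $\xi_2^{m+1}\sigma(\xi)$ has a finite limit at $0$. At $\xi=(t^2\eta_1,t\eta')$, as $t\to0^+$, this function equals
\[
t^{m+1-q}\Big(\frac{\eta_2^{m+1}P(\eta')}{(|\eta'|^2+2i\eta_1)^{k/2}}+o(1)\Big).
\]
The fraction is not constant. Hence $m+1-q>0$.
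\end{proof}

\subsection{Other characterizations of $H^1(\mu)$}
For scalar functions, the next lemma is a known anisotropic Sobolev embedding; see \cite{KMS} and the references there. We include a short proof.

\begin{lemma}\label{lem:sobolev}
Let $E=L^1(\Omega)$ for some measure space $\Omega$. For $U\in C_c^2(\R^2;E)$,
\begin{equation}\label{eq:sobolev}
\Big(\int_{\R^2}|\eta_2|\,\|\wh U(\eta)\|_E^2\,d\eta\Big)^{1/2}\lesssim\int_{\R^2}\bigl(\|\partial_1U\|_E+\|\partial_2^2U\|_E\bigr)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
First let $U$ be scalar, and let $\widetilde U(y_1,\eta_2)$ be its Fourier transform in $y_2$. Put $\gamma_\pm(s)=\int|(\partial_1\pm\partial_2^2)U(s,y_2)|\,dy_2$. Solving the two ordinary differential equations in $y_1$, we get
\[
|\widetilde U(y_1,\eta_2)|\le\int_{-\infty}^{y_1}e^{-\eta_2^2(y_1-s)}\gamma_-(s)\,ds,\qquad
|\widetilde U(y_1,\eta_2)|\le\int_{y_1}^\infty e^{-\eta_2^2(t-y_1)}\gamma_+(t)\,dt .
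\]
Multiplying and integrating,
\[
\iint|\eta_2||\widetilde U|^2\,dy_1d\eta_2\le\iint_{s<t}\gamma_-(s)\gamma_+(t)\int_\R|\eta_2|(t-s)e^{-\eta_2^2(t-s)}\,d\eta_2\,ds\,dt .
\]
The inner integral equals $1$, so Plancherel's theorem gives \eqref{eq:sobolev}. For finite sums $U=\sum u_i(y)v_i$ with $v_i\in E$, apply the scalar case at each point of $\Omega$ and use Minkowski's inequality. Such sums are dense in $C_c^2(\R^2;E)$, and Fatou's lemma gives the general case.
\end{proof}

\begin{theorem}\label{thm:embed}
If $n=1$, then $H^1(\mu)=H^1_{\mathrm R,2}(\mu)$. If $n\ge2$, then $H^1(\mu)$ is not isomorphic to a subspace of any space $L^1(\Omega)$. In particular, for $n\ge2$ there is no finite or countable family of linear operators $T_i$ such that
\[
\|f\|_{H^1(\mu)}\simeq\sum_i\|T_if\|_{L^1(\mu)}\qquad\text{or}\qquad\|f\|_{H^1(\mu)}\simeq\Big\|\Big(\sum_i|T_if|^2\Big)^{1/2}\Big\|_{L^1(\mu)}.
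\]
\end{theorem}

\begin{proof}
Let $n=1$ and $k=2$. The $\cP_2$-atoms and the $b_y$ are bounded multiples of $\cP_1$-atoms, so $H^1_{\mathrm R,2}\subset H^1$. The converse follows from Lemma~\ref{lem:taylor} and \eqref{eq:X}, since $\xi/\lambda=(\xi+2i)^{-1}$ is smooth.

Let $n\ge2$. If $H^1$ embeds in an $L^1$ space, then \eqref{eq:sobolev} holds with $E=H^1$. We construct functions that violate it. The functions $\partial_1\Phi$, $\partial_2^2\Phi$ and $\Op(\lambda)\Phi$ are multiples of smooth atoms. If $a$ is one of them, then $y\mapsto a(\cdot+y)$ is smooth with values in $H^1$, with bounded derivatives. Consequently $\|a*\nu\|_{H^1}\lesssim\|\nu\|$ for finite measures $\nu$, and the translates of $a*\nu$ also depend smoothly on $y$.

For large $R$, let
\[
\nu=\int_0^\infty e^{-t/R^2}Q_t\,dt,\qquad W=\Op(\lambda)\Phi*\nu .
\]
Then $\wh\nu=(R^{-2}+\lambda)^{-1}$, $\|\nu\|_1=R^2$, $\|\partial_2\nu\|_1\lesssim R$ and $\|\lambda\wh\nu\|_{\bM}\le2$. Hence
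\[
\|W\|_{H^1}\lesssim R^2,\qquad\|\partial_2W\|_{H^1}\lesssim R,\qquad\|\partial_1W\|_{H^1}+\|\partial_2^2W\|_{H^1}\lesssim1 .
\]
Identify $\R^2$ with $\R^2\times\{0\}\subset\R^n$. Take $\theta\in C_c^\infty(\R^2)$ with integral $1$, and set
\[
U(y)=\theta(y_1/R^2,y_2/R)\,W(\cdot+y)\in H^1,\qquad y\in\R^2 .
\]
The right side of \eqref{eq:sobolev} is $O(R^3)$.

For $\eta\in\R^2$, the Fourier transform of the function $\wh U(\eta)\in H^1$ takes the value $R^3\wh W(\eta)$ at the point $\eta$. By Lemma~\ref{lem:taylor}, $|\wh F|\lesssim|\lambda|\,\|F\|_{H^1}$ for all $F\in H^1$. Consider the region $1/R\le\eta_2\le c$, $|\eta_1|\le\eta_2^2$, with $c$ small and fixed. There $|\lambda|\simeq\eta_2^2$ and $|\wh W|=|\wh\Phi\lambda/(R^{-2}+\lambda)|\gtrsim1$. So $\|\wh U(\eta)\|_{H^1}\gtrsim R^3\eta_2^{-2}$, and the left side of \eqref{eq:sobolev} is at least a constant times
\[
R^3\Big(\int_{1/R}^c\frac{d\eta_2}{\eta_2}\Big)^{1/2}=R^3\sqrt{\log(cR)} .
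\]
This is a contradiction for large $R$.

Finally, either of the displayed norm equivalences would embed $H^1$ in an $L^1$ space; for the second one, use Khintchine's inequality.
\end{proof}

\section{Hardy spaces defined by maximal functions}\label{sec:max}

Set
\[
\rho(x)=\max\bigl\{\min(|x_1|,|x_1|^{1/2}),|x_2|,\dots,|x_n|\bigr\},\qquad V(r)=\det A_r=r^n\max(1,r).
\]
Then $\rho(x-y)$ is a metric with balls $B_\rho(c,r)=c+A_r(-1,1)^n$. For $r>0$ and $t\ge1$,
\begin{equation}\label{eq:rho}
\rho(x)\le|x|,\qquad 1+\rho(x)/r\le2(1+|A_r^{-1}x|),\qquad V(tr)\le t^{n+1}V(r).
\end{equation}
In particular, Lebesgue measure is doubling for $\rho$. Let $\cM$ be the corresponding Hardy--Littlewood maximal operator. A \emph{column of width $r$} is a union $S=\bigcup_{i=0}^{\lceil r\rceil-1}(C+ire_1)$, where $C$ is a cube of side $r$ with edges parallel to the axes. Thus $|S|\simeq V(r)$.

\begin{definition}
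A \emph{Poisson atom} is a function $a$ supported in a $\rho$-ball $S$ of any radius, with
\[
|a(x)|\le e^{-2x_1}|S|^{-1},\qquad\int a\,d\mu=0 .
\]
A \emph{heat atom} is a function $a$ supported in a column $S$ of any width, with
\[
|a(x)|\le e^{-2x_1}|S|^{-1},\qquad\int_{C'}ap\,d\mu=0
\]
for each of the cubes $C'$ forming $S$ and each polynomial $p$ of degree at most $2$.
\end{definition}

We norm $\HP(\mu)$ and $\HH(\mu)$ by the $L^1(\mu)$ norms of the maximal functions. These norms dominate $\|f\|_{L^1(\mu)}$, and both spaces are complete.

\subsection{Estimates on atoms}
Call a multiplier $m$ \emph{admissible} if the family $\{m\circ A_r^{-1}\}_{r>0}$ is bounded in $C^\infty(\R^n\setminus\{0\})$, that is, with all derivatives on compact sets. Admissible multipliers are bounded and form an algebra. By \eqref{eq:lambdar}, $\xi^\alpha\lambda^{-|\alpha|/2}$ is admissible, and so is $e^{-t\sqrt\lambda}$, uniformly in $t>0$.

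\begin{lemma}\label{lem:Patom}
If $m$ is admissible and $a$ is the density of a Poisson atom, then $\|\MP\Op(m)a\|_1\lesssim_m1$.
\end{lemma}

\begin{proof}
We may assume that $S=B_\rho(0,r)$. The semigroup $Q_t*$ is contractive on $L^1(dx)$ and $L^\infty(dx)$. By subordination and the Hopf--Dunford--Schwartz ergodic theorem, $\MP$ is bounded on $L^2(dx)$; see \cite[Chapter II]{St70}. The Cauchy--Schwarz inequality now bounds the integral over $B_\rho(0,2r)$.

Let $R=\rho(x)\ge2r$ and $s=2^j$. The kernel of $e^{-t\sqrt\lambda}m\zeta_j$ is $V(s)^{-1}\kappa(A_s^{-1}\cdot)$, where $\kappa$ lies in a bounded set of Schwartz functions independent of $j$ and $t$. For $y\in S$ we have $|A_s^{-1}y|\lesssim(r/s)(1+r/s)$. Using $\int a=0$, the mean value theorem and \eqref{eq:rho},
\[
|\Op(e^{-t\sqrt\lambda}m\zeta_j)a(x)|\lesssim\frac{(r/s)(1+r/s)}{V(s)(1+R/s)^{n+4}}\le\frac r{RV(R)}\cdot\frac{R/s}{(1+R/s)^2}.
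\]
Summing over $j$ gives $\MP\Op(m)a(x)\lesssim r/(RV(R))$. The integral of this over $\{\rho\ge2r\}$ is $O(1)$.
\end{proof}

\begin{lemma}\label{lem:Hatom}
If $a$ is the density of a heat atom, then $\|\MH a\|_1\lesssim1$.
\end{lemma}

\begin{proof}
Let $S$ have width $r$ and contain $0$, so that $\rho\le2r$ on $S$. The bound $\MH a\le|S|^{-1}$ controls the integral over $B_\rho(0,4r)$. For $t=s^2$,
\[
|Q_t*a(x)|\lesssim\frac{(r/s)^3}{|S|}\int_Ss^{-n}\Big(1+\frac{|x-y-2s^2e_1|}s\Big)^{-n-4}dy .
\]
This is trivial for $s\le r$. For $s>r$, subtract from $Q_t(x-\cdot)$ its Taylor polynomial of degree $2$ on each cube of $S$.

Now let $R=\rho(x)\ge4r$. Since $\rho(2s^2e_1)\le2s$, we have $1+R/s\lesssim1+|x-y-2s^2e_1|/s$ for $y\in S$. Use this for $n+2$ of the powers, and use the remaining two to integrate in $y_1$. We obtain
\[
|Q_t*a(x)|\lesssim|S|^{-1}(r/s)^{n+2}(1+R/s)^{-n-2}\le|S|^{-1}(r/R)^{n+2}.
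\]
By \eqref{eq:rho}, the integral of the right side over $\{\rho\ge4r\}$ is $O(1)$.
\end{proof}

\subsection{Atomic decompositions}
We treat two cases together:
\[
\text{(P)}\quad M=\MP,\ T_r=A_r;\qquad\qquad\text{(H)}\quad M=\MH,\ T_r=rI.
\]
In both, $\|T_sT_r^{-1}\|\le s/r$ for $s\le r$, and $1+\rho(x)/r\le2(1+|T_r^{-1}x|)$. Put $\phi_r=(\det T_r)^{-1}\phi(T_r^{-1}\cdot)$, $K=2n+2$, and
\[
\phi^*F(x)=\sup_{y\in\R^n,\ r>0}\frac{|\phi_r*F(y)|}{(1+\rho(x-y)/r)^K}.
\]
Note that in case (H) the kernels $\phi_r$ are isotropic, while the approach regions are given by $\rho$.

\begin{proposition}\label{prop:grand}
If $\phi\in C_c^\infty$ and $F\in L^1$, then $\|\phi^*F\|_1\lesssim_\phi\|MF\|_1$.
\end{proposition}

\begin{proof}
Assume $MF\in L^1$, and let $N=K+n+4$. Call a family of functions $\phi$ \emph{regular} if $|\partial^\gamma\wh\phi|\lesssim(1+|\xi|)^{-N}$ for $|\gamma|\le N$, uniformly. Define $\psi^s$ by
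\[
\wh{\psi^s}=1-(1-e^{-\sqrt{\lambda_s}})^{2N+2}\ \text{ in case (P)},\qquad\wh{\psi^s}=e^{-|\xi|^2}\ \text{ in case (H)}.
\]
The function $1-(1-e^{-\sqrt z})^{2N+2}$ is of class $C^N$ on $\{\operatorname{Re}z\ge0\}$ and decays rapidly there with its derivatives. By \eqref{eq:lambdar}, the family $\{\psi^s\}$ is regular. Since $\wh{\psi^s}(0)=1$, there is $c\in(0,1)$ with $|\wh{\psi^s}(\xi)|\ge\frac12$ for $|\xi|\le c$ and all $s$.

Put $u(z,s)=(\psi^s)_s*F(z)$ and $g=(MF)^{1/2}\in L^2$. In case (P), $u(\cdot,s)$ is a fixed linear combination of Poisson integrals of $F$. In case (H), $u(z,s)=Q_{s^2}*F(z+2s^2e_1)$. Thus
\begin{equation}\label{eq:ug}
|u(z,s)|^{1/2}\lesssim g(z)\ \text{ in case (P)},\qquad|u(z,s)|^{1/2}\le g(z+2s^2e_1)\ \text{ in case (H)}.
\end{equation}
Let $u^*(x)=\sup_{z,s}|u(z,s)|(1+\rho(x-z)/s)^{-K}$. Since $|\psi^s(x)|\lesssim(1+|x|)^{-N}$, the part $s\le1$ of the supremum is $\lesssim\cM F(x)$, and the part $s>1$ is $\lesssim\|F\|_1$. Hence $u^*<\infty$ almost everywhere.

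\emph{Step 1.} Let $\phi$ range over a regular family. Take a standard dyadic partition $1=\sum_{k\ge0}\vartheta_k$, with $\vartheta_k$ supported in $\{|\xi|\le2^{k+1}\}$, and in $\{|\xi|\ge2^{k-1}\}$ if $k\ge1$. For $s\in I_k=[2^{-k-2}cr,2^{-k-1}cr]$, define
\[
\wh\gamma_{k,s}(\xi)=\frac{\wh\phi(\xi)\vartheta_k(\xi)}{\wh{\psi^s}(T_sT_r^{-1}\xi)}.
\]
The denominator has modulus at least $\frac12$ on the support of $\vartheta_k$. Therefore $|\gamma_{k,s}(x)|\lesssim2^{-k(N-n)}(1+|x|)^{-N}$. For any choice of $s_k\in I_k$ we have $\phi_r*F=\sum_k(\gamma_{k,s_k})_r*u(\cdot,s_k)$. Averaging over $s_k$ gives
\begin{equation}\label{eq:repro}
|\phi_r*F(y)|\lesssim\int_0^r\!\!\int\Big(\frac sr\Big)^{K+2}\frac{|u(z,s)|}{(1+|T_r^{-1}(y-z)|)^{N}}\,\frac{dz}{\det T_r}\,\frac{ds}s .
\end{equation}
Write $\Lambda=1+\rho(x-y)/r$. For $s\le r$,
\[
|u(z,s)|\le u^*(x)\bigl[(r/s)\Lambda(1+\rho(y-z)/r)\bigr]^K .
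\]
Apply this to one of the two factors $|u|^{1/2}$ in \eqref{eq:repro}. We get
\begin{equation}\label{eq:I}
|\phi_r*F(y)|\lesssim u^*(x)^{1/2}\Lambda^{n+1}I,\qquad I=\int_0^r\!\!\int\frac{|u(z,s)|^{1/2}}{(1+|T_r^{-1}(y-z)|)^{n+4}}\,\frac{dz}{\det T_r}\,\frac{s\,ds}{r^2}.
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{eq:claim}
I\lesssim\frac1{V(r)}\int\frac{g(w)\,dw}{(1+\rho(y-w)/r)^{n+2}}\lesssim\Lambda^{n+1}\cM g(x).
\end{equation}
The second inequality follows from $B_\rho(y,2^ir)\subset B_\rho(x,2^i\Lambda r)$, $i\ge0$, and \eqref{eq:rho}. In case (P), the first is immediate from \eqref{eq:ug}. In case (H), put $\tau=2s^2$ and $w=z+\tau e_1$. By \eqref{eq:ug},
\[
I\le\int\frac{g(w)}{4r^{n+2}}\int_0^{2r^2}\Big(1+\frac{|y-w+\tau e_1|}r\Big)^{-n-4}d\tau\,dw .
\]
Since $\rho(\tau e_1)\le2r$, we have $1+\rho(y-w)/r\le3(1+|y-w+\tau e_1|/r)$. Moreover,
\[
\frac1{r^{n+2}}\int_0^{2r^2}\Big(1+\frac{|y_1-w_1+\tau|}r\Big)^{-2}d\tau\le\frac{2\min(r^2,r)}{r^{n+2}}=\frac2{V(r)} .
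\]
This proves \eqref{eq:claim}.

\emph{Step 3.} By \eqref{eq:I} and \eqref{eq:claim}, $\Lambda^{-K}|\phi_r*F(y)|\lesssim u^*(x)^{1/2}\cM g(x)$. Taking $\phi=\psi^r$ gives $u^*\lesssim(u^*)^{1/2}\cM g$, so $u^*\lesssim(\cM g)^2$ almost everywhere. Hence $\phi^*F\lesssim(\cM g)^2$ for $\phi\in C_c^\infty$. Finally, $\|\cM g\|_2^2\lesssim\|g\|_2^2=\|MF\|_1$.
\end{proof}

\begin{theorem}\label{thm:max}
A function $f$ belongs to $\HP(\mu)$ if and only if $f=\sum c_ia_i$, where the $a_i$ are Poisson atoms and $\sum|c_i|<\infty$. Moreover, $\|f\|_{\HP(\mu)}\simeq\inf\sum|c_i|$. The same holds for $\HH(\mu)$ with heat atoms.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemmas~\ref{lem:Patom} and~\ref{lem:Hatom}. For the converse, let $F,MF\in L^1$. Fix $\phi\in C_c^\infty((-1,1)^n)$ with integral $1$ and vanishing moments of orders $1$ and $2$. Put
\[
\Omega_k=\{\phi^*F>2^k\},\qquad\delta_k(y)=\inf_{x\notin\Omega_k}\rho(x-y),\qquad k\in\Z .
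\]
The sets $\Omega_k$ are open. By Proposition~\ref{prop:grand} and the definition of $\phi^*F$,
\begin{equation}\label{eq:level}
\sum_k2^k|\Omega_k|\lesssim\|MF\|_1,\qquad|\phi_r*F(y)|\le2^k(1+\delta_k(y)/r)^K .
\end{equation}
Write $C(c,r)=c+T_r(-1,1)^n\subset B_\rho(c,r)$, and define
\[
\psi_j=\phi_{2^j}-\phi_{2^{j+1}},\qquad g_j=(\phi_{2^j}+\phi_{2^{j+1}})*F,\qquad F_j=\phi_{2^j}*\phi_{2^j}*F .
\]
Then $\psi_j*g_j=F_j-F_{j+1}$. The function $\psi_j$ is supported in $C(0,2^{j+1})$ and annihilates polynomials of degree at most $2$.

\emph{Step 1: splitting by level.} Let $E_{k,j}=\{\delta_{k+1}\le2^{j+2}<\delta_k\}$ and $g_{k,j}=\mathbf 1_{E_{k,j}}g_j$. By \eqref{eq:level}, $|g_{k,j}|\lesssim2^k$. If $g_j(y)\ne0$, then $\delta_k(y)\to\infty$ as $k\to-\infty$. Also $\delta_k(y)\to0$ as $k\to\infty$, since $|\Omega_k|\to0$. Hence $y$ lies in exactly one $E_{k,j}$, and $g_j=\sum_kg_{k,j}$. We claim that, for every finite interval $\mathcal J\subset\Z$,
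\begin{equation}\label{eq:telescope}
\Big|\sum_{j\in\mathcal J}\psi_j*g_{k,j}(x)\Big|\lesssim2^k .
\end{equation}
If $\delta_k(x)\le2^{j+1}$ or $\delta_{k+1}(x)>2^{j+3}$, then $B_\rho(x,2^{j+1})$ misses $E_{k,j}$, and the term vanishes. If $\delta_{k+1}(x)\le2^{j+1}$ and $\delta_k(x)>2^{j+3}$, this ball lies in $E_{k,j}$. The term is then $F_j(x)-F_{j+1}(x)$, and $|F_j(x)|+|F_{j+1}(x)|\lesssim2^k$ by \eqref{eq:level}. These indices form an interval, so their sum telescopes. At most four indices remain, and each contributes $O(2^k)$. This proves \eqref{eq:telescope}.

\emph{Step 2: localization.} Let $\tau(t)=\max(0,1-|t|)$, with $\tau(-\infty)=0$. For $l\in\Z$ and $m\in\Z^n$, put $c_{l,m}=T_{2^{l-2}}m$ and
\[
\eta_{k,l,m}(y)=\tau\bigl(\log_2\delta_k(y)-l-1\bigr)\prod_{i=1}^n\tau\bigl((T_{2^{l-2}}^{-1}y)_i-m_i\bigr).
\]
For fixed $k$, these functions sum to $1$ on $\Omega_k$. The function $\eta=\eta_{k,l,m}$ vanishes outside $C(c_{l,m},2^{l-2})\cap\{2^l<\delta_k<2^{l+2}\}$. In particular, $\eta g_{k,j}=0$ unless $j<l$. For $j<l$ and $x-y\in C(0,2^{j+1})$ we have $|\eta(x)-\eta(y)|\lesssim2^{j-l}$. Define
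\[
b^J_{k,l,m}=\sum_{-J\le j<\min(J,l)}\psi_j*(\eta_{k,l,m}\,g_{k,j}).
\]
Since $\psi_j*(\eta g_{k,j})=\eta\,(\psi_j*g_{k,j})+O(2^{k+j-l})$, \eqref{eq:telescope} gives $|b^J_{k,l,m}|\lesssim2^k$, uniformly in $J$. Moreover, $b^J_{k,l,m}$ is supported in $C_{l,m}=C(c_{l,m},2^{l+1})$ and annihilates polynomials of degree at most $2$. Finally,
\begin{equation}\label{eq:sumJ}
\sum_{k,l,m}b^J_{k,l,m}=F_{-J}-F_J .
\end{equation}

\emph{Step 3: measure of the supports.} Let $\mathcal I_{k,l}=\{m:\eta_{k,l,m}\not\equiv0\}$. For $m\in\mathcal I_{k,l}$,
\[
B_\rho(c_{l,m},2^{l-2})\subset Z_{k,l}:=\{2^{l-1}<\delta_k<2^{l+3}\},\qquad\text{and}\qquad\sum_l|Z_{k,l}|\le4|\Omega_k| .
\]
In case (P), these balls have bounded overlap for fixed $k,l$, so $\sum_{m\in\mathcal I_{k,l}}|C_{l,m}|\lesssim|Z_{k,l}|$.

In case (H), fix $k,l$ and a residue class of $m$ modulo $16\Z^n$. The cubes $C_{l,m}$ in this class have side $2^{l+2}$ and tile $\R^n$ up to a null set. Group them into columns of width $2^{l+2}$, and keep the columns that contain a cube with $m\in\mathcal I_{k,l}$. For each such column $S$, choose one such $m$. The ball $B_\rho(c_{l,m},2^{l-2})$ has measure comparable to $|S|$. The chosen balls have bounded overlap, because a $\rho$-ball of radius $2^{l-2}$ meets a bounded number of the columns. Hence $\sum_S|S|\lesssim|Z_{k,l}|$.

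\emph{Step 4: conclusion.} By a diagonal argument, along a sequence $J\to\infty$ each $b^J_{k,l,m}$ has a weak$^*$ limit $b_{k,l,m}$ in $L^\infty$. The limit has the same bound, support and cancellation. By Step 3 and \eqref{eq:level},
\[
\sum_{k,l}\sum_{m\in\mathcal I_{k,l}}2^k|C_{l,m}|\lesssim\|MF\|_1,
\]
so we may pass to the limit in \eqref{eq:sumJ} against test functions. Since $F_{-J}\to F$ in $L^1$ and $F_J\to0$ uniformly, $F=\sum b_{k,l,m}$, with absolute convergence in $L^1$.

In case (P), $b_{k,l,m}$ is $O(2^k|C_{l,m}|)$ times the density of a Poisson atom. In case (H), the sum of the $b_{k,l,m}$ over the cubes of one column $S$ is $O(2^k|S|)$ times the density of a heat atom. In both cases the coefficients have sum $O(\|MF\|_1)$.
\end{proof}

\subsection{Comparison of the spaces}
Apart from $R_1$, the operators in \eqref{eq:BL} need only one cancellation condition, even on large atoms.

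\begin{theorem}\label{thm:onP}
The operator $R_D^*$ is bounded on $\HP(\mu)$ for every $D$, and $R_D$ is bounded on $\HP(\mu)$ if $q(D)=0$. In particular, $R_1^*,\dots,R_n^*$ and $R_2,\dots,R_n$ are bounded on $\HP(\mu)$.
\end{theorem}

\begin{proof}
These operators have multipliers that are linear combinations of the admissible functions $\xi^\alpha\lambda^{-|\alpha|/2}$. Apply Lemma~\ref{lem:Patom} and Theorem~\ref{thm:max}.
\end{proof}

\begin{theorem}\label{thm:compare}
The strict inclusions \eqref{eq:chain} hold. Moreover, $H^1(\mu)\not\subset\HH(\mu)$ and $\HH(\mu)\not\subset\HR(\mu)$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:domain} and~\ref{thm:closure}, $H^1\subsetneq\HR$. Subordination gives $\HH\subset\HP$.

We next prove $\HR\subset\HP$. Every $\cP_1$-atom is a bounded multiple of a Poisson atom. By Theorem~\ref{thm:domain}, it remains to show that $\MP\Op(\lambda^{1/2})\Phi\in L^1$. Put $m_t=e^{-t\sqrt\lambda}\lambda^{1/2}\wh\Phi$. The functions $(1-\chi)m_t$ are bounded in the Schwartz class. By \eqref{eq:lambdar}, for $j\ge0$ the inverse Fourier transform of $\zeta_jm_t$ is dominated, uniformly in $t$, by a constant times
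\[
2^{-j}V(2^j)^{-1}(1+|A_{2^j}^{-1}x|)^{-n-1}.
\]
The sum of these majorants is integrable, as required.

The function $\partial_1\Phi$ is a multiple of the density of a $\cP_1$-atom. For large $x_1$ and $|x'|\le\sqrt{x_1}$, choose $2t=x_1-\sqrt{x_1}$. Since $\Phi\ge0$ and $\partial_1Q_t(z)=-(z_1-2t)Q_t(z)/(2t)$,
\[
\MH(\partial_1\Phi)(x)\ge|\partial_1Q_t*\Phi(x)|\gtrsim x_1^{-(n+1)/2}.
\]
This is not integrable over the region in question. Hence $H^1\not\subset\HH$.

Finally, choose $\kappa$ supported in $[0,1]^n$ with $|\kappa|\le1$, annihilating polynomials of degree at most $2$, and with $\wh\kappa(2\pi e_1)\ne0$. For an integer $r\ge1$,
\[
a(x)=r^{-n-1}\sum_{i=0}^{r-1}\kappa(x/r-ie_1)
\]
is the density of a heat atom, and $\wh a(2\pi e_1/r)=\wh\kappa(2\pi e_1)$. The multiplier of $R_1$ has size $\sqrt r$ at $2\pi e_1/r$, so $\|a\|_{\HR}\gtrsim\sqrt r$. By the closed graph theorem, $\HH\not\subset\HR$.

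The last two noninclusions show that both inclusions into $\HP$ are strict.
\end{proof}

\section{General Laplacians with drift}\label{sec:general}

Let $v\ne0$, choose an orthogonal matrix $O$ with $Ov=|v|e_1$, and put $z=|v|Ox$. An atom of any of the above types for $\cL_v$ is, by definition, a function $|v|^na(|v|Ox)$, where $a$ is an atom of that type for $\cL$. Define the functions $b_y$ and the space $h^1(\mu_v)$ by the same substitution. By \cite[Section 5]{BL}, the resulting space $H^1_1(\mu_v)$ is the Hardy space considered there.

\begin{theorem}
All the theorems of Sections~\ref{sec:Riesz} and~\ref{sec:max} hold for $\cL_v$ and $\mu_v$, with the following conventions. The derivatives $\partial_1,\dots,\partial_n$ are taken in an orthonormal frame whose first vector is $v/|v|$, and $\cU=\cL_v(|v|^2+\cL_v)^{-1}$.
\end{theorem}

\begin{proof}
In the variable $z$ we have $\cL_v=|v|^2\cL$ and $d\mu_v=|v|^{-n}d\mu$. A homogeneous differential operator of order $k$ acquires the factor $|v|^k$, which cancels against that of $\cL_v^{-k/2}$. The span of the Riesz transforms of order $k$ does not depend on the frame. The heat and Poisson semigroups change only by a rescaling of time, which leaves the maximal functions unchanged. Thus $f\mapsto|v|^nf(|v|O\,\cdot)$ carries each space and operator for $\cL$ to its counterpart for $\cL_v$.
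\end{proof}

\end{document}
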